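\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\,\mathrm d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\oG}{{\overline G}}
\newcommand{\uG}{{\underline G}}
\newcommand{\oJ}{{\overline J}}
\newcommand{\uJ}{{\underline J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of time reversal]{A short proof of the time reversal identities for Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanovs determined the law of a killed Markov additive process reversed at its infimum, at a continuous last exit and at a continuous first passage. We prove these three identities in full generality from the strong Markov property, duality at a fixed time and Fubini's theorem. The identity at last exit becomes a change of variable in an integral over levels. The other two also need splitting at the extrema, which we obtain from one sequence of stopping times, without local times and without distinguishing types of phases. The Wiener--Hopf factorization follows.
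\end{abstract}

\maketitle

\section{Introduction}
A L\'evy process viewed backwards from a fixed time has the law of the original process. It is classical that the backward view from an extremum, a last exit or a first passage can be described as well, see~\cite{bertoin,millar,duquesne}. Ivanovs~\cite{iv} carried this theory over to Markov additive processes (MAPs) with phase-dependent killing. His main results are three reversal identities, \cite[Thms.\ 4.1--4.3]{iv}, which contain weights that are invisible in the L\'evy case. The central one concerns the last exit from a half-line.

The proofs in~\cite{iv}, the only ones we know of, draw on a good deal of fluctuation theory. Splitting at the infimum is treated separately for three types of phases, with a local time for one of them. Reversal at last exit goes through absolute continuity of potential measures, Lebesgue differentiation and a limit of path functionals over shrinking intervals. Reversal at first passage uses in addition the last exit decomposition of Markov processes, and weak convergence of the process conditioned to stay positive as its starting point tends to zero, as in~\cite{cd}. The purpose of this note is to give a complete proof which uses none of these tools.

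\subsection{Overview of the results}
Theorems~\ref{thm:inf}, \ref{thm:last} and~\ref{thm:first} below are the theorems with the same numbers in~\cite{iv}. Any L\'evy components are allowed, including monotone and compound Poisson ones, and some of the killing rates may vanish.
\begin{itemize}
\item \emph{Reversal at last exit}, Section~\ref{sec:last}. Cut out the piece of a path between its first passage over $y$ and its last exit from $(-\infty,y+a]$, and integrate over~$y$. Time reversal only reflects the variable~$y$, while the strong Markov property turns the integral into one side of the identity. Levels at which the path is irregular are countable and drop out. This argument does not depend on Section~\ref{sec:split}, except for finiteness and vanishing of the weights.
\item \emph{Splitting}, Section~\ref{sec:split}. One sequence of stopping times approximates both the time of the supremum and the times of continuous passage. This gives splitting at the extrema together with a formula for the law of the post-infimum process.
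\item \emph{Reversal at the infimum and at first passage}, Sections~\ref{sec:inf} and~\ref{sec:first}, and the \emph{Wiener--Hopf factorization}, Section~\ref{sec:WH}, then take a few lines each.
\end{itemize}
The origins of these ideas are discussed in Section~\ref{sec:lit}.

\section{Preliminaries and notation}
Let $(X,J)$ be a MAP with finite phase space~$E$, started from $(0,i)$ under~$\p_i$. Thus $J$ is an irreducible Markov chain, $X$ moves as a L\'evy process $X^i$ while $J=i$, and at a switch from $i$ to $j$ it makes an independent jump, possibly zero, whose law depends on $(i,j)$; see~\cite[Ch.\ XI]{apq}. In phase $i$ the process is killed at rate $q_i\geq 0$. We assume $\bs q\neq\bs 0$, so that the life time $\zeta$ has finite mean. The matrix exponent $\Psi$ is given by
\[\e_i(e^{\alpha X_t};t<\zeta,J_t=j)=(e^{\Psi(\alpha)t})_{ij},\qquad \alpha\in\mathrm i\R.\]
We write $\Delta_{\bs v}$ for the diagonal matrix with diagonal $\bs v$, and $\mu(F;D)$ for $\int_DF\D\mu$.

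\subsection{Paths}
It pays to choose a path space on which reversal is an involution. A \emph{path} $w$ consists of a length $\zeta\in[0,\infty)$ and a c\`adl\`ag function $(X_t,J_t)$, $t\in\R$, with values in $\R\times E$, which is constant on $(-\infty,0)$ and on $[\zeta,\infty)$ and has $X_{0-}=0$. The $\sigma$-field is generated by $\zeta$ and the coordinates. Measures are completed, which takes care of the measurability of the passage times below. Functionals $F,f,g$ are non-negative and measurable unless stated otherwise.

We regard the MAP as a path by freezing it at $(0,J_0)$ before time $0$ and at $(X_{\zeta-},J_{\zeta-})$ from time $\zeta$ on. Under $\p_i$, therefore, the path is continuous at $0$ and at~$\zeta$, and our $J_\zeta$ is the $J_{\zeta-}$ of~\cite{iv}.

Every time $t$ gives rise to two \emph{instants}, ordered as $t-<t$. For instants $0-\leq p\leq p'\leq\zeta$ the \emph{piece} $w[p,p']$ is obtained by freezing $w$ before $p$ and after $p'$, subtracting $X_p$ from the level, and moving the time of $p$ to~$0$. Its length is the time from $p$ to~$p'$. So a jump at $t$ belongs to $w[t-,\zeta]$ but not to $w[t,\zeta]$. Put
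\[k_pw=w[0-,p],\qquad \theta_pw=w[p,\zeta].\]
The strong Markov property says that, for a stopping time $T$ and given $T<\zeta$ and $J_T=j$, the path $\theta_Tw$ has law $\p_j$ and is independent of the past.

The \emph{reversed path} $rw$ has length $\zeta$ and values
\[(rw)_t=\big(X_\zeta-X_{(\zeta-t)-},\,J_{(\zeta-t)-}\big),\qquad t\in\R.\]
Then $rrw=w$, and the paths $w$ and $rw$ have the same final level. The instants $t$ and $t-$ of $w$ correspond to the instants $t^*=(\zeta-t)-$ and $(t-)^*=\zeta-t$ of $rw$, and
\begin{equation}\label{eq:piece}
r(w[p,p'])=(rw)[(p')^*,p^*].
\end{equation}
We abbreviate
\[F_p=F\circ k_p,\qquad \hat F_p=F\circ r\circ k_p.\]
Sending a path to a cemetery state at its life time gives back the killed and reversed paths of~\cite{iv}, so all the functionals considered there are covered.

For $y\in\R$ define the first passage and last exit times
\[\tau_y=\inf\{t\in\R:X_t>y\},\qquad \sigma_y=\sup\{t\in\R:X_t\leq y\},\]
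with values in $[-\infty,\infty]$, and the events of \emph{continuous passage} and \emph{continuous exit} in phase~$j$:
\[\Gamma_y^j=\{\tau_y\in\R,\,X_{\tau_y}=y,\,J_{\tau_y}=j\},\qquad
\Lambda_y^j=\{\sigma_y\in\R,\,X_{\sigma_y}=y,\,J_{\sigma_y}=j\}.\]
On these events the time in question lies in $[0,\zeta)$, and $\Gamma_y^j$ is empty for $y<0$. Observe that $\Lambda_y^j$ occurs if and only if the path is at $(y,j)$ at some time and strictly above $y$ ever after. Finally, the L\'evy process $X^j$ \emph{creeps upward} (admits continuous passage upward) if for some $y>0$ it has positive probability of passing above $y$ without a jump at the passage time.

\subsection{The dual process}
Let $\bs\pi$ be the probability vector with $\bs\pi(\Psi(0)+\Delta_{\bs q})=\bs 0$; its entries are positive. The dual MAP has exponent
\[\hat\Psi(\alpha)=\Delta_{\bs\pi}^{-1}\Psi(\alpha)^T\Delta_{\bs\pi},\]
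and the measures and constants built from it carry a hat. It has the same $\bs\pi$, $\bs q$ and $X^i$ as the original MAP, which is in turn its dual. Introduce the finite measures
\[M_{ij}(F)=\e_i\int_0^\zeta F_t\,\one_{\{J_t=j\}}\D t.\]
The following lemma is the standard duality at a fixed time, integrated over time.

\begin{lemma}\label{lem:dual}
For all $i,j\in E$,
\[\e_i(F;J_\zeta=j)=q_jM_{ij}(F),\qquad \pi_iM_{ij}(F\circ r)=\pi_j\hat M_{ji}(F).\]
\end{lemma}
\begin{proof}
The first formula says that killing occurs at rate $q_j$ in phase~$j$. For the second, the definition of $\hat\Psi$ and uniqueness of Fourier transforms give
\[\pi_i\p_i(X_t\in\mathrm dx,J_t=j,t<\zeta)=\pi_j\hat\p_j(X_t\in\mathrm dx,J_t=i,t<\zeta).\]
Apply this in turn to the increments over the intervals of a partition of $[0,t]$. As there are no jumps at fixed times, we get
$\pi_i\e_i(\hat F_t;J_t=j,t<\zeta)=\pi_j\hat\e_j(F_t;J_t=i,t<\zeta)$
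for $F$ depending on finitely many coordinates, and hence for all~$F$. Integrate over~$t$.
\end{proof}

\section{Splitting}\label{sec:split}
Among the instants from $0-$ to $\zeta$, let $\oG$ be the first at which $X$ is maximal and $\uG$ the last at which $X$ is minimal. They exist because the path is c\`adl\`ag. Put $\oJ=J_\oG$ and $\uJ=J_\uG$. Working with instants reproduces the conventions of~\cite{iv} at a jump or a phase switch: $\oJ$ and $\uJ$ are the phases defined there, and $\hat F_\uG$ is the functional denoted there by~$\hat{\underline F}$. Since $\oG(rw)=\uG(w)^*$, we have by~\eqref{eq:piece}
\begin{equation}\label{eq:swap}
\oJ\circ r=\uJ,\qquad k_\oG\circ r=r\circ\theta_\uG,\qquad \theta_\oG\circ r=r\circ k_\uG.
\end{equation}

\subsection{The supremum and continuous passage}
Consider the path up to its supremum and the path up to a continuous passage:
\[A_{ij}(f)=\sum_lM_{il}(f_\oG;\oJ=j),\qquad C_{ij}(f)=\int_0^\infty\e_i(f_{\tau_y};\Gamma_y^j)\D y.\]

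\begin{proposition}\label{prop:key}
There are finite measures $B_{jl}$ and constants $\delta_j\in[0,\infty)$ such that for all $i,j,l\in E$
\begin{align}
M_{il}(f_\oG\cdot g\circ\theta_\oG;\oJ=j)&=A_{ij}(f)B_{jl}(g),\label{eq:AB}\\
C_{ij}(f)&=\delta_jA_{ij}(f).\label{eq:CA}
\end{align}
If $X^j$ does not creep upward then $\delta_j=0$.
\end{proposition}
\begin{proof}
Fix $h>0$. Let $T_0=0$ and, as long as $T_n<\infty$, define
\begin{align*}
S_n&=\zeta\wedge(T_n+h)\wedge\inf\{t>T_n:J_t\neq J_{T_n}\text{ or }|X_t-X_{T_n}|>h\},\\
m_n&=\sup\{X_t:T_n\leq t<S_n\},\qquad\qquad T_{n+1}=\tau_{m_n}.
\end{align*}
The $T_n$ are stopping times, and below $n$ ranges over the indices with $T_n<\infty$. By induction, using right-continuity and the absence of a jump at~$\zeta$, we have $T_n<S_n\leq T_{n+1}\wedge\zeta$ and
\[X_t\leq m_{n-1}\leq X_{T_n}\leq m_n\qquad\text{for }t<T_n,\ n\geq1.\]
Hence the construction starts afresh at $T_n$: the quantities $T_{n+1}-T_n$ and $m_n-X_{T_n}$ are the $T_1$ and $m_0$ of the path $\theta_{T_n}w$. Only finitely many $T_n$ are finite. Otherwise $T_n\uparrow t\leq\zeta$, and the existence of a left limit at $t$ would give $S_n\geq t>T_{n+1}$ for large~$n$.

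Let $W_n$ be the set of instants from $T_n$ to $S_n-$, where we identify $0-$ with~$0$. We record three pathwise facts.
\begin{itemize}
\item[(a)] For $p\in W_n$ the paths $k_pw$ and $k_{T_n}w$ have the same phase at all times. Their lengths, and their levels at any time, differ by at most~$h$.
\item[(b)] If $T_n<t<T_{n+1}\wedge\zeta$ then $\oG(k_tw)\in W_n$. Indeed, the maximum of $k_tw$ is attained in $W_n$: this is clear if $t<S_n$, and otherwise the maximum is~$m_n$. For $n\geq1$ it is not attained earlier, because $t>\tau_{m_{n-1}}$ forces it to exceed $m_{n-1}$. Consequently $\oJ(k_tw)=J_{T_n}$, and $k_tw$ and $w[T_n,t]$ have the same image under~$\theta_\oG$.
\item[(c)] If $X_{T_n}\leq y<m_n$ then $\tau_y\in W_n$, and $\Gamma_y^j$ occurs if and only if $J_{T_n}=j$ and $\theta_{T_n}w\in\Gamma^j_{y-X_{T_n}}$. Apart from the finitely many levels $m_n$, every other $y\geq 0$ is either jumped over, when $m_{n-1}<y<X_{T_n}$, or never passed.
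\end{itemize}
Put $\gamma_j=\e_j(T_1\wedge\zeta)\in(0,\infty)$ and
\begin{gather*}
A^h_{ij}(f)=\gamma_j\,\e_i\sum_nf_{T_n}\one_{\{J_{T_n}=j\}},\qquad
\delta_j=\frac1{\gamma_j}\e_j\int_0^{m_0}\one_{\Gamma_y^j}\D y\leq\frac h{\gamma_j},\\
B_{jl}(g)=\frac1{\gamma_j}\e_j\int_0^{T_1\wedge\zeta}g(\theta_\oG(k_tw))\one_{\{J_t=l\}}\D t.
\end{gather*}
By (b), (c) and the strong Markov property at the times~$T_n$,
\begin{align}
\e_i\sum_n\int_{T_n}^{T_{n+1}\wedge\zeta}f_{T_n}\,g(\theta_\oG(k_tw))\one_{\{\oJ(k_tw)=j,\,J_t=l\}}\D t&=A^h_{ij}(f)B_{jl}(g),\label{eq:ABh}\\
\e_i\sum_n\int_{X_{T_n}}^{m_n}f_{T_n}\one_{\Gamma_y^j}\D y&=\delta_jA^h_{ij}(f).\label{eq:CAh}
\end{align}
The left sides become those of~\eqref{eq:AB} and~\eqref{eq:CA} when $f_{T_n}$ is replaced by $f_\oG(k_tw)$ and by $f_{\tau_y}$, respectively.

For $f=1$ this replacement changes nothing. Summing~\eqref{eq:ABh} over $l$ with $f=g=1$, and using $\sum_lB_{jl}(1)=1$, we find $A^h_{ij}(1)=A_{ij}(1)<\infty$. So $C_{ij}$ is finite by~\eqref{eq:CAh}. Moreover $A_{jj}(1)\geq\gamma_j>0$, and therefore the case $f=1$, $i=j$ shows that $B_{jl}$ and $\delta_j$ do not depend on~$h$.

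Now let $g$ be bounded, and let $f$ be a bounded Lipschitz function of $\zeta$ and finitely many coordinates. By (a)--(c) the replacement changes the left sides by~$O(h)$. Taking $g=1$ and summing over $l$ shows that $A^h_{ij}(f)\to A_{ij}(f)$ as $h\downarrow0$. Thus \eqref{eq:AB} and~\eqref{eq:CA} hold for such $f$ and~$g$. They then hold in general, since these functionals determine finite measures.

Finally, $y<m_0$ implies $\tau_y<S_0$, and under $\p_j$ the process $X$ follows $X^j$ until~$S_0$. If $X^j$ does not creep upward then, for each $y>0$, almost surely on $\Gamma_y^j\cap\{y<m_0\}$ the level $y$ is the endpoint of a jump. A path has countably many such levels, so $\delta_j=0$ by Fubini's theorem.
\end{proof}

\subsection{Splitting at extrema}
Define the finite measure $\Q$ and the weights $u_j$ by
\begin{equation}\label{eq:u}
\Q=\sum_l\pi_lq_l\p_l,\qquad u_j=\int_0^\infty\Q(\Gamma_y^j)\D y=\sum_l\pi_lq_lC_{lj}(1).
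\end{equation}
By Proposition~\ref{prop:key}, $u_j$ and $\hat u_j$ are finite, and both vanish unless $X^j$ creeps upward.

\begin{corollary}\label{cor:split}
There are probability measures $\p_j^\downarrow$ and $\p_j^\uparrow$ such that for all~$i$
\begin{align}
\e_i(f_\oG\cdot g\circ\theta_\oG;\oJ=j)&=\e_i(f_\oG;\oJ=j)\,\e_j^\downarrow g,\label{eq:sup}\\
\e_i(f_\uG\cdot g\circ\theta_\uG;\uJ=j)&=\e_i(f_\uG;\uJ=j)\,\e_j^\uparrow g.\label{eq:inf}
\end{align}
Moreover,
\begin{equation}\label{eq:up}
\int_0^\infty\Q(\hat g_{\tau_y};\Gamma_y^j)\D y=u_j\,\hat\e_j^\uparrow g.
\end{equation}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:dual} and~\eqref{eq:AB}, the left side of~\eqref{eq:sup} is $A_{ij}(f)\sum_lq_lB_{jl}(g)$. By Lemma~\ref{lem:dual}, \eqref{eq:swap} and~\eqref{eq:AB} for the dual process, the left side of~\eqref{eq:inf} is
\[\sum_l\frac{\pi_lq_l}{\pi_i}\hat M_{li}(\hat g_\oG\cdot f\circ r\circ\theta_\oG;\oJ=j)
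=\frac{\hat B_{ji}(f\circ r)}{\pi_i}\sum_l\pi_lq_l\hat A_{lj}(g\circ r).\]
In each case $g$ is integrated against a finite measure which depends on neither $i$ nor~$f$. Normalizing it gives $\p_j^\downarrow$ and $\p_j^\uparrow$; if it is zero, any law will do. Interchanging the process and its dual, we see that $g\mapsto\sum_l\pi_lq_lA_{lj}(g\circ r)$ is a multiple of $\hat\p_j^\uparrow$. By~\eqref{eq:CA} so is the left side of~\eqref{eq:up}, and $g=1$ identifies the constant.
\end{proof}

\begin{remark}
Thus $\p_j^\uparrow$ is the law of the post-infimum process given $\uJ=j$, and $\p_j^\downarrow$ is that of the post-supremum process given $\oJ=j$, as in~\cite{iv}. When the conditioning event is null under every $\p_i$, the law is arbitrary and only ever appears multiplied by zero. The two cases in~\cite[Prop.\ 3.1]{iv} follow from~\eqref{eq:inf} by restricting $g$ to the paths which begin with an upward jump or have length zero, and to the remaining paths.
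\end{remark}

\section{Time reversal}
\subsection{Time reversal at the life time}
Lemma~\ref{lem:dual} gives $\Q=\sum_{i,j}\pi_iq_iq_jM_{ij}$, and then
\begin{equation}\label{eq:Q}
\Q(F\circ r)=\hat\Q(F).
\end{equation}
Each of the three theorems comes from~\eqref{eq:Q} with a suitable functional.

\subsection{Time reversal at the infimum}\label{sec:inf}
\begin{theorem}\label{thm:inf}
Let $c_j=\sum_l\pi_lq_l\p_l(\uJ=j)$. For all $i,j\in E$,
\[\pi_iq_i\,\e_i(\hat F_\uG;\uJ=j)=c_j\,\hat\e_j^\downarrow(F;J_\zeta=i).\]
\end{theorem}
\begin{proof}
The left side is $\Q(\hat F_\uG;\uJ=j,J_0=i)$. By~\eqref{eq:swap} and~\eqref{eq:Q}, followed by~\eqref{eq:sup}, it equals
\[\hat\Q(F\circ\theta_\oG;\oJ=j,J_\zeta=i)=\hat\Q(\oJ=j)\,\hat\e_j^\downarrow(F;J_\zeta=i).\]
For the same reason $\hat\Q(\oJ=j)=\Q(\uJ=j)=c_j$.
\end{proof}

\subsection{Time reversal at last exit}\label{sec:last}
Reversal exchanges first passages and last exits. At a given level this may fail, because of a jump or because the path touches the level without crossing it. The next lemma, which is deterministic, shows that such levels are few.

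\begin{lemma}\label{lem:levels}
Fix a path $w$ and let $z=X_\zeta$. For all but countably many $y\in\R$:
\begin{itemize}
\item[(i)] $w\in\Lambda_y^j$ if and only if $rw\in\Gamma_{z-y}^j$, and then $\tau_{z-y}(rw)=\zeta-\sigma_y(w)$ and $w$ is continuous at $\sigma_y(w)$;
\item[(ii)] $w\in\Gamma_y^j$ if and only if $rw\in\Lambda_{z-y}^j$, and then $\sigma_{z-y}(rw)=\zeta-\tau_y(w)$ and $w$ is continuous at $\tau_y(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
From the definition of $r$,
\[\zeta-\tau_{z-y}(rw)=\sup\{t:X_{t-}<y\}=\sup\{t:X_t<y\}=\lim_{y'\uparrow y}\sigma_{y'}(w).\]
Discard the discontinuity points of the monotone function $y\mapsto\sigma_y(w)\in[-\infty,\infty]$, and the values $X_{t-}$ and $X_t$ at the discontinuity times $t$ of $(X,J)$. For any other $y$ we have $\tau_{z-y}(rw)=\zeta-\sigma_y(w)$. If this time is finite, then $rw$ is at $(z-X_{\sigma_y-},J_{\sigma_y-})$ at that time, and either of the conditions $X_{\sigma_y}=y$ and $X_{\sigma_y-}=y$ forces $w$ to be continuous at~$\sigma_y$. This proves (i), and (ii) is (i) for the path~$rw$.
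\end{proof}

\begin{theorem}\label{thm:last}
For all $a\in\R$ and $i,j\in E$,
\[u_i\,\e_i(\hat F_{\sigma_a};\Lambda_a^j)=\hat u_j\,\hat\e_j(F_{\sigma_a};\Lambda_a^i).\]
Both sides vanish unless $X^i$ and $X^j$ both creep upward.
\end{theorem}
\begin{proof}
Let $D_y^{ij}=\Gamma_y^i\cap\Lambda_{y+a}^j\cap\{\tau_y\leq\sigma_{y+a}\}$ and
\[\Phi_{ij}^F(w)=\int_\R F(w[\tau_y,\sigma_{y+a}])\,\one_{D_y^{ij}}(w)\D y.\]
On $\Gamma_y^i$ the event $D_y^{ij}$ occurs if and only if $\theta_{\tau_y}w\in\Lambda_a^j$, and then $w[\tau_y,\sigma_{y+a}]$ is the path $\theta_{\tau_y}w$ up to its own time~$\sigma_a$. So Fubini's theorem and the strong Markov property at $\tau_y$ give
\begin{equation}\label{eq:Phi}
\Q(\Phi_{ij}^F)=u_i\,\e_i(F_{\sigma_a};\Lambda_a^j).
\end{equation}
Next fix $w$ and substitute $y'=X_\zeta-a-y$. By Lemma~\ref{lem:levels} and~\eqref{eq:piece}, for all but countably many $y$ we have $w\in D_y^{ij}$ if and only if $rw\in D_{y'}^{ji}$, and then the pieces cut out of $w$ and of $rw$ are reversals of each other. Hence
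\[\Phi_{ij}^{F\circ r}=\Phi_{ji}^F\circ r.\]
By~\eqref{eq:Q} it follows that $\Q(\Phi_{ij}^{F\circ r})=\hat\Q(\Phi_{ji}^F)$, which in view of~\eqref{eq:Phi} is the identity. If $X^i$ or $X^j$ does not creep upward then $u_i=0$ or $\hat u_j=0$.
\end{proof}

\begin{remark}
The distance $a$ between the two levels stays fixed, and only their common position is integrated out. This is why an argument that neglects null sets of levels proves the identity for \emph{every}~$a$. The case $a=0$, where $\sigma_0=0$ may have positive probability, needs no separate treatment.
\end{remark}

\subsection{Time reversal at first passage}\label{sec:first}
Now cut out the piece between two first passages instead.

\begin{theorem}\label{thm:first}
For all $x>0$ and $i,j\in E$,
\[u_i\,\e_i(\hat F_{\tau_x};\Gamma_x^j)=u_j\,\hat\e_j^\uparrow(F_{\sigma_x};\Lambda_x^i).\]
Both sides vanish unless $X^i$ and $X^j$ both creep upward.
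\end{theorem}
\begin{proof}
The strong Markov property at $\tau_y$ gives the first equality below. The second is~\eqref{eq:Q}, combined with Lemma~\ref{lem:levels} and the substitution $y\mapsto X_\zeta-x-y$:
\begin{align*}
u_i\,\e_i(\hat F_{\tau_x};\Gamma_x^j)
&=\Q\Big(\int_\R F\big(r(w[\tau_y,\tau_{y+x}])\big)\one_{\Gamma_y^i\cap\Gamma_{y+x}^j}\D y\Big)\\
&=\hat\Q\Big(\int_\R F(w[\sigma_y,\sigma_{y+x}])\one_{\Lambda_y^j\cap\Lambda_{y+x}^i}\D y\Big).
\end{align*}
Since $\sigma_y\leq\sigma_{y+x}$, the last integrand is $g(\theta_{\sigma_y}w)\one_{\Lambda_y^j}$ with $g=F_{\sigma_x}\one_{\Lambda_x^i}$. Reversing back in the same way, now with $y\mapsto X_\zeta-y$, and applying~\eqref{eq:up}, we obtain
\[\hat\Q\Big(\int_\R g(\theta_{\sigma_y}w)\one_{\Lambda_y^j}\D y\Big)
=\Q\Big(\int_\R\hat g_{\tau_y}\one_{\Gamma_y^j}\D y\Big)=u_j\,\hat\e_j^\uparrow g,\]
as required. If $X^i$ or $X^j$ does not creep upward then $u_i=0$ or $u_j=0$.
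\end{proof}

\section{Wiener--Hopf factorization}\label{sec:WH}
For completeness we deduce~\cite[Cor.\ 5.1]{iv}, by the same route as there. For $\alpha\in\mathrm i\R$ and $\bs\beta\geq\bs 0$ consider the bounded functional
\[Z=\exp\Big(\alpha X_\zeta-\int_0^\zeta\beta_{J_t}\D t\Big).\]
For a random phase $K$, let $\e[\,\cdot\,;K]$ be the matrix with entries $\e_i(\,\cdot\,;K=j)$.

\begin{corollary}
With $\overline c_j=\hat\Q(\oJ=j)$ and $\underline c_j=\hat\Q(\uJ=j)$ we have
\begin{gather*}
-(\Psi(\alpha)-\Delta_{\bs\beta})^{-1}\Delta_{\bs q}=\e[Z;J_\zeta]
=\e[Z_\uG;\uJ]\,\e^\uparrow[Z;J_\zeta]=\e[Z_\oG;\oJ]\,\e^\downarrow[Z;J_\zeta],\\
\Delta_{\overline{\bs c}}\,\e^\uparrow[Z;J_\zeta]=\hat\e[Z_\oG;\oJ]^T\Delta_{\bs\pi}\Delta_{\bs q},\qquad
\Delta_{\underline{\bs c}}\,\e^\downarrow[Z;J_\zeta]=\hat\e[Z_\uG;\uJ]^T\Delta_{\bs\pi}\Delta_{\bs q}.
\end{gather*}
\end{corollary}
\begin{proof}
The term with $\bs\beta$ acts as additional killing, so the matrix of the $M_{ij}(Z)$ is $\int_0^\infty e^{(\Psi(\alpha)-\Delta_{\bs\beta})t}\D t$, and Lemma~\ref{lem:dual} gives the first equality. Since $Z=Z_p\cdot Z\circ\theta_p$ at every instant~$p$, the two factorizations follow from Corollary~\ref{cor:split}. Since $Z\circ r=Z$, the last identity is Theorem~\ref{thm:inf} for the dual process. Likewise, \eqref{eq:swap}, \eqref{eq:Q} and~\eqref{eq:inf} give
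\[\pi_iq_i\,\hat\e_i(Z_\oG;\oJ=j)=\Q(Z\circ\theta_\uG;\uJ=j,J_\zeta=i)=\overline c_j\,\e_j^\uparrow(Z;J_\zeta=i).\qedhere\]
\end{proof}

\subsection{Related literature and comments}\label{sec:lit}
The three theorems, with their weights, and the above form of the factorization are due to Ivanovs~\cite{iv}. So are the use of~\eqref{eq:Q} and the deduction of Theorem~\ref{thm:inf} from splitting. His proof of Theorem~\ref{thm:last} also turns a last exit into a first passage by reversal, but it pins down the other end of the path by a density of the terminal level. Our contribution is to cut at a passage time at that end too, which removes the density and its limit, and to obtain everything needed about $\p^\uparrow$ and $\p^\downarrow$ from Proposition~\ref{prop:key}. The semigroup of $\p^\uparrow$, splitting at the last exit from a fixed level and the spectrally negative formulas of~\cite{iv} are neither used nor reproved here.

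Integrating over $y$ amounts to starting the process from Lebesgue measure. Reversing such a process between a first entrance and a last exit is an old device of probabilistic potential theory. It goes back to Hunt's approximate Markov chains~\cite{hunt} and reappears in the construction of random interlacements~\cite[Thm.\ 1.1]{sznitman}; see~\cite{dd} for the connection. In that language $u_i$ and $\hat u_j$ play the role of equilibrium measures. Bertoin and Savov~\cite{bs} obtain reversal at first passage for L\'evy processes in a spatially stationary setting, by means of Nagasawa's theorem and the ladder height process.

Approaching an extremum through stopping times is the classical route to splitting, see~\cite{millar,gp} and~\cite[Lem.\ VI.6]{bertoin}. The particular times $T_n$ are chosen so that the phase is exactly right before any limit is taken, which is what makes a classification of phases unnecessary. For a L\'evy process such that $0$ is regular for both half-lines, the analogue of Proposition~\ref{prop:key} is contained in Duquesne~\cite[Lems.\ 2.1 and 2.2]{duquesne}, where it is proved by excursion theory. There $\delta_j$ corresponds to the drift of the ladder height process.

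\begin{thebibliography}{99}
\bibitem{apq} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.
\bibitem{bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{bs} J.~Bertoin and M.~Savov, Some applications of duality for L\'evy processes in a half-line, \emph{Bull. Lond. Math. Soc.} 43 (2011), 97--110.
\bibitem{cd} L.~Chaumont and R.~A.~Doney, On L\'evy processes conditioned to stay positive, \emph{Electron. J. Probab.} 10 (2005), 948--961.
\bibitem{dd} S.~Dereich and L.~D\"oring, Random interlacements via Kuznetsov measures, arXiv:1501.00649.
\bibitem{duquesne} T.~Duquesne, Path decompositions for real L\'evy processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 339--370.
\bibitem{gp} P.~Greenwood and J.~Pitman, Fluctuation identities for L\'evy processes and splitting at the maximum, \emph{Adv. in Appl. Probab.} 12 (1980), 893--902.
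\bibitem{hunt} G.~A.~Hunt, Markoff chains and Martin boundaries, \emph{Illinois J. Math.} 4 (1960), 313--340.
\bibitem{iv} J.~Ivanovs, Splitting and time reversal for Markov additive processes, \emph{Stochastic Process. Appl.} 127 (2017), 2699--2724. We refer to the version arXiv:1510.03580.
\bibitem{millar} P.~W.~Millar, Zero-one laws and the minimum of a Markov process, \emph{Trans. Amer. Math. Soc.} 226 (1977), 365--391.
\bibitem{sznitman} A.-S.~Sznitman, Vacant set of random interlacements and percolation, \emph{Ann. of Math.} 171 (2010), 2039--2087.
\end{thebibliography}

\end{document}
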